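\documentclass[twocolumn,nofootinbib,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{hyperref}
\newcommand{\I}{{\cal I}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{What pairs of particles conserve in the inertial interval of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The known all-time conservation laws of pair dispersion require a velocity difference linear in the distance. We derive their counterparts for the inertial interval, allowing for intermittency and arbitrary time correlations. Negative moments of the distance, of orders fixed by the Eulerian scaling exponents, are conserved on a weighted average over time. When time is counted by the relative changes of the distance, there are integrals of motion at every instant, one of which carries the $4/5$-law along the trajectories. We prove these laws on average over the initial distance, with errors that are bounded by single-time velocity moments and vanish as the inertial interval widens. They hold at each initial distance if the Lagrangian averages obey scaling.
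\end{abstract}

\maketitle

{\bf Introduction}. A random incompressible flow drives most pairs of particles apart, but it must bring some of them together to keep the fluid uniform. Sometimes the two effects balance exactly. Let $\vec R(t)$ be the separation of a pair released at the distance $R_0=r$ in $d$ dimensions, $\vec u$ its relative velocity, and $u_l=\vec u\cdot\vec R/R$. Building on \cite{Zel}, Falkovich and Frishman \cite{FF} showed that $\langle R^{-d}\rangle$ is constant at all times in an isotropic flow with $\vec u$ linear in $\vec R$. In the inertial interval, where the Eulerian moments of order $n$ scale as $R^{\xi_n}$ with $\xi_n<n$, they found only short-time remnants of this law. The $n$th time derivative of $\langle R^b\rangle$ vanishes at $t=0$ for $b=n-\xi_n-d$, and no single $b$ serves all $n$. In particular, $\langle R^{2-\xi_2-d}\rangle$ departs from its initial value as $\epsilon t^3$, where $\epsilon$ is the energy flux.

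Later work has kept this division. For linear flows, the law was confirmed numerically and extended in 2d to a fluctuation relation \cite{FBDL}. For infinitesimal material elements, it became one of $d!-1$ integrals of motion \cite{Ilyn,Sirota}. Outside the linear regime, a search for a conserved power of $R$ found none \cite{FBDL}. The $t^3$ asymmetry of dispersion was measured \cite{Jucha} and related to the dissipative anomaly \cite{Drivas}. Its recent continuation to finite times involves a three-time Lagrangian correlation function \cite{Chertkov}.

Here we show that the balance survives in the inertial interval, in two forms. The first is a sum rule over all times,
\begin{equation}\label{sum}
\int_0^\infty\Bigl[\bigl\langle (R(t)/r)^{\,p-\xi_p-d}\bigr\rangle-1\Bigr]\frac{dt}{t^{1+p}}=0 .
\end{equation}
It continues the conditions of \cite{FF} to derivatives of fractional order $p$, which involve the entire evolution. We obtain it for $1<p<2$ in intermittent flows and for $0<p<2$ in self-similar ones. The second form uses the clock $d\theta=|d\ln R|$ carried by each pair. If pairs are sampled as they cross the distance $r$, which we mark by an asterisk, then at every $\theta$
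\begin{equation}\label{law}
\bigl\langle R_\theta^{\,1-\xi_1-d}\bigr\rangle^*=r^{\,1-\xi_1-d} .
\end{equation}
For $\xi_p=p$, both exponents become $-d$.

We prove both relations averaged over $\ln r$, with the explicit errors (\ref{main}) and (\ref{main2}). These bounds hold at any Reynolds number and assume nothing about the Lagrangian statistics. The average over $r$ can be dropped when the quantity averaged is independent of $r$, which is the usual scaling hypothesis.

Time changes of this kind, and the special role of a negative power of $R$, are familiar for self-similar Markov processes \cite{Lamperti,Alili}. The distance in the Kraichnan model is such a process \cite{FGV}. Clocks that follow the local turnover time also underlie the hidden scale invariance of turbulence \cite{Mail,MT}. Our derivations use neither a Markov property nor an equation of motion.

{\bf Balance across the scales}. Throughout, $d\ge2$ and the velocity is a statistically homogeneous incompressible random field. It is continuously differentiable, with an arbitrarily small viscous scale, and its trajectories exist for all times. The average $\langle\cdot\rangle_r$ is over the flows and over the direction of $\vec R_0$, so isotropy is not required. We write
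\[
m_b(r,t)=\langle (R(t)/r)^b\rangle_r,\quad
\I[W]=\int_0^\infty\!\langle W\rangle_r\, r^{d-1}dr .
\]
The unnormalized measure $\I$, also used in \cite{Chertkov}, counts all partners of a given first particle. In each realization the map $\vec R_0\to\vec R(t)$ preserves volume, so for any integrable $g$
\begin{equation}\label{vol}
\I[g(R(t))]=\I[g(R_0)] .
\end{equation}

Fix $0<\kappa<d$, put $\beta=d-\kappa$ and $f(R)=R^{-\beta}$, and consider how much of $f$ is lost by the pairs that start closer than $\rho$:
\begin{align}
\Phi_t(\rho)&=\int_0^\rho r^{\kappa}\,[1-m_{\kappa-d}(r,t)]\,\frac{dr}{r}\label{Phi}\\
&=\I\bigl[\one_{R_0<\rho}\,\bigl(f(R_0)-f(R)\bigr)\bigr].\nonumber
\end{align}
Here $R=R(t)$ and $\one$ denotes an indicator function. Both terms are finite because $f$ is locally integrable. Applying (\ref{vol}) to $g=f\one_{R<\rho}$ and to $g=\one_{R<\rho}$ gives
\begin{equation}\label{pos}
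\Phi_t(\rho)=\I\bigl[(\one_{R<\rho}-\one_{R_0<\rho})\bigl(f(R)-f(\rho)\bigr)\bigr]\ge0 .
\end{equation}
The sign follows because $f$ decreases, so the two factors never have opposite signs. Writing $f(R)-f(\rho)$ as an integral of $f'$, we get
\begin{equation}\label{layer}
\Phi_t(\rho)=\beta\int_0^\infty V_t(\rho,\rho')\,\rho'^{-\beta}\,\frac{d\rho'}{\rho'} ,
\end{equation}
where $V_t=\I[\one_{R_0<\rho}\one_{R>\rho'}]$ for $\rho'>\rho$ and $V_t=\I[\one_{R_0>\rho}\one_{R<\rho'}]$ for $\rho'<\rho$. Every pair counted in $V_t$ has traversed the shell between the two radii.

Let $\ell$ be the outer radius of that shell and $s\ell$ the inner one, $0<s<1$. Denote by $U(\ell,t)$ the largest $|\vec u|$ between the first particle and the points within the distance $\ell$ of it, and set
\[
Y_t=\frac1\ell\int_0^tU(\ell,t')\,dt' .
\]
In a given realization, no pair traverses the shell unless $Y_t\ge1-s$. The volume of the pairs counted, divided by the area of the unit sphere, obeys two bounds. It is at most $(s\ell)^d$, since they start or end in the inner ball. It is also at most $(s\ell)^{d-1}\ell Y_t$, since they cross the inner sphere. The latter bound follows from
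\[
\int|g(R(t))-g(R_0)|\,d^dR_0\le\int_0^t\!dt'\!\int|g'(R)\,u_l|\,d^dR
\]
when $g$ tends to the indicator of the inner ball. Therefore
\begin{equation}\label{V}
V_t\le\ell^d s^{d-1}\bigl\langle\min(s,Y_t)\,\one_{Y_t\ge1-s}\bigr\rangle .
\end{equation}

The right side of (\ref{V}) involves only one trajectory. In a homogeneous incompressible flow, the field seen from one fluid particle has the Eulerian statistics at each time, and it is a stationary process if the flow is stationary \cite{Lumley}. This lets us estimate (\ref{V}) from a snapshot.

{\bf Sum rules for non-smooth flows}. Assume the single-time bound
\begin{equation}\label{H}
\langle U(\ell)^q\rangle^{1/q}\le c\,\ell^{1-\gamma}
\end{equation}
for all $\ell$ and $t$, with $q\ge1$ and $0<\gamma\le1$. In turbulence it is saturated in the inertial interval, with $1-\gamma=\xi_q/q$. In the sum rules, $\xi_q$ thus means the exponent of the largest increment in a ball, which the multifractal picture identifies with that of the structure function.

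Take $0<p<2$ and $\kappa=p\gamma$. We treat two cases:

(i) $p<q$, and the flow need not be stationary;

(ii) $p=q>1$, and the flow is stationary.

\noindent We have $\kappa=p-\xi_p$ in case (i) if the exponents are linear in the order, and in case (ii) for any intermittency.

In both cases, for all $y>0$,
\begin{equation}\label{tail}
\int_0^\infty{\rm Prob}(Y_t\ge y)\,\frac{dt}{t^{1+p}}\le\frac{B\,c^p}{p\,\ell^{\kappa}y^{p}} .
\end{equation}
In case (i), the Minkowski and Markov inequalities bound the probability by $\min[1,(ct/y\ell^\gamma)^q]$, and integration gives $B=q/(q-p)$. In case (ii), let $U^*=\sup_{t>0}t^{-1}\int_0^tU\,dt'$. The event $Y_t\ge y$ requires $t\ge y\ell/U^*$, so the left side is at most $\langle (U^*/y\ell)^p\rangle/p$. The dominated ergodic theorem \cite{Krengel} states that $\langle U^{*p}\rangle\le[p/(p-1)]^p\langle U^p\rangle$ for a nonnegative stationary process and $p>1$. This gives (\ref{tail}) with $B=[p/(p-1)]^p$.

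The function of $Y_t$ averaged in (\ref{V}) is nondecreasing, so it is a positive superposition of the steps $\one_{Y_t\ge y}$. Applying (\ref{tail}) to each step, we find
\begin{align*}
&\int_0^\infty V_t\,\frac{dt}{t^{1+p}}\le Bc^p\ell^{\beta}s^{d-1}H(s),\\
&H(s)=\int_{1-s}^\infty\min(s,y)\,\frac{dy}{y^{1+p}} .
\end{align*}
Insert this into (\ref{layer}), with $\ell=\rho$, $\rho'=s\rho$ for $\rho'<\rho$ and $\ell=\rho'=\rho/s$ for $\rho'>\rho$. All powers of $\rho$ cancel:
\begin{align}
&0\le\int_0^\infty\Phi_t(\rho)\,\frac{dt}{t^{1+p}}\le Cc^p,\label{flux}\\
&C=\beta B\int_0^1\bigl(s^{\kappa-2}+s^{d-2}\bigr)H(s)\,ds .\nonumber
\end{align}
The last integral converges at $s=0$ because $H\le s(1-s)^{-p}/p$. It converges at $s=1$ because $\min(s,y)\le y^{p/2}$ gives $H\le(2/p)(1-s)^{-p/2}$. The constant $C$ depends only on $d,p,q,\gamma$.

Now define
\[
K_p(r)=r^{\kappa}\int_0^\infty[m_{\kappa-d}(r,t)-1]\,\frac{dt}{t^{1+p}} ,
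\]
and let an overbar denote the average over $\ln r$ in any interval $r_1<r<r_2$. By (\ref{Phi}), the integral of $K_p$ over $\ln r$ is the difference of two values of (\ref{flux}). Hence
\begin{equation}\label{main}
\bigl|\overline{K_p}\bigr|\le\frac{C\,c^p}{\ln(r_2/r_1)} .
\end{equation}
To justify the exchange of integrals, start the time integration at $t_0>0$. The double integral then converges absolutely, since (\ref{pos}) implies
\begin{equation}\label{apriori}
\int_0^\rho r^{\kappa}m_{\kappa-d}(r,t)\,\frac{dr}{r}\le\frac{\rho^\kappa}{\kappa} .
\end{equation}
The bound (\ref{main}) holds for every $t_0$, and $\overline{K_p}$ has a limit as $t_0\to0$. With the usual ballistic start, $m_b-1=O(t^2)$ locally uniformly in $r$, no cutoff is needed.

The natural size of $K_p$ is $c^p$, and (\ref{main}) shows that its mean is negligible on this scale in a wide inertial interval. The standard bridge relations say that a Lagrangian average with the dimension of $t^{-p}$ scales as $r^{\xi_p-p}$ \cite{LPP,BCCV,Mail2}. They therefore make $K_p$ independent of $r$, but leave its value open. If $K_p/c^p$ tends to a constant uniformly on intervals with $r_2/r_1\to\infty$, then by (\ref{main}) that constant is zero. This is the sum rule (\ref{sum}).

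The exponent in (\ref{sum}) is unique. Unless $R$ never changes, $\int(m_b-1)t^{-1-p}dt$ is strictly convex in $b$ and vanishes at $b=0$, so it has at most one other zero. The anomalous exponent $\xi_p$ can thus be read off from pairs released at a single distance, without fitting a power law.

The Kraichnan model lies outside our assumptions and provides an independent check. There $Z=R^\gamma$ diffuses with the generator $Z\partial_Z^2+n\partial_Z$, where $n=d/\gamma$, in suitable time units \cite{FGV}. For $r=1$ and $k=b/\gamma\in(-n,0)$, one has $m_b=t^k\,{}_1F_1(-k;n;-1/t)\,\Gamma(n+k)/\Gamma(n)$. For $0<p<1$ this gives
\[
\int_0^\infty\frac{m_b-1}{t^{1+p}}\,dt=\frac{\Gamma(-p)\,\Gamma(p-k)\,\Gamma(n+k)}{\Gamma(-k)\,\Gamma(n+k-p)} ,
\]
which indeed vanishes at $b=p\gamma-d$.

{\bf Self-similar dispersion}. We now adopt Kolmogorov similarity in stationary isotropic turbulence, as was done for the $t^3$ laws in \cite{FF}. Precisely, let (\ref{H}) hold with $q=2$, $\gamma=2/3$ and fixed $c$ as the inertial interval widens. Let the distribution of $R(t)/r$ tend to a limit that depends only on $t/r^\gamma$. In this section $m_b(t)$ refers to that limit.

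The quantity $\Phi_t$ converges, because by (\ref{vol}) the pairs with $R<\delta$ contribute at most $\delta^\kappa/\kappa$ to the integral of $f(R)$. Fatou's lemma then preserves (\ref{flux}). Since $K_p$ is now independent of $r$, it vanishes for all $0<p<2$, both forward and backward in time.

We also assume that the short-time expansions of \cite{FF} remain valid in the limit, in the form
\begin{align*}
m_b(t)-1&=A_2(b)\,t^2+O(|t|^{2+\alpha}),\\
m_b(t)-m_b(-t)&=A_3(b)\,t^3+O(|t|^{3+\alpha}),
\end{align*}
for some $\alpha>0$, locally uniformly in the strip $-d<{\rm Re}\,b<0$. The second expansion is needed only for $d=3$. The coefficients derived in \cite{FF} are
\begin{align*}
A_2(b)&=b\,(b+d-2\gamma)\,\langle u_l^2\rangle/2r^2,\\
A_3(b)&=b\,(b+1)(2b+1)\,\langle u_l^3\rangle/6r^3 .
\end{align*}

Set $b=p\gamma-d$ and split the sum rule at some $T>0$:
\begin{align}
0={}&\int_0^T\frac{m_b-1-A_2t^2}{t^{1+p}}\,dt+\int_T^\infty\frac{m_b-1}{t^{1+p}}\,dt\nonumber\\
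&+A_2(b)\,\frac{T^{2-p}}{2-p} .\label{split}
\end{align}
Both integrals are analytic in $p$ near $p=2$. For the first, this follows from the expansion. For the second, (\ref{apriori}) and self-similarity give $\int_T^\infty m_{b_0}t^{-1-p_0}dt<\infty$ for all $-d<b_0<0$ and $p_0>0$, while $|m_b|\le1+m_{b_0}$ for $b_0\le{\rm Re}\,b\le0$. As $p\to2$, the zero of $A_2$ cancels the pole, and the last term tends to $-\gamma A_2'(2\gamma-d)$. For $d=2$ and $d=3$ respectively, we obtain
\begin{align}
\int_0^\infty\Bigl[\Bigl\langle\Bigl(\frac{r}{R(t)}\Bigr)^{2/3}\Bigr\rangle-1\Bigr]\frac{dt}{t^3}&=-\frac{2\langle u_l^2\rangle}{9r^2},\label{2d}\\
\int_0^\infty\Bigl[\Bigl\langle\Bigl(\frac{r}{R(t)}\Bigr)^{5/3}\Bigr\rangle-1\Bigr]\frac{dt}{t^3}&=-\frac{5\langle u_l^2\rangle}{9r^2}.\label{3d}
\end{align}

These are the two moments whose leading terms were found in \cite{FF}. The snapshot thus also fixes an integral over their whole history. In 3d the moment initially grows, by $14\epsilon t^3/81r^2$, yet the integral (\ref{3d}) is negative. If the moment stays at or above unity up to a time $T$, that integral exceeds $-1/2T^2$. The moment must therefore fall below its initial value before the time $(9r^2/10\langle u_l^2\rangle)^{1/2}$.

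In 3d one can go one order further. By the same estimates, the integral of $[m_b(t)-m_b(-t)]\,t^{-1-p}$ with $b=2p/3-3$ is analytic for $0<{\rm Re}\,p<3$. It vanishes for $0<p<2$, and hence in the whole strip. Split it as in (\ref{split}) and let $p\to3$, so that $b\to-1$ and $A_3\to0$. The integral at $p=3$ then equals $\gamma A_3'(-1)=\langle u_l^3\rangle/9r^3$. With $\langle u_l^3\rangle=-4\epsilon r/5$, this reads
\begin{equation}\label{asym}
\int_0^\infty\Bigl\langle\frac{r}{R(-t)}-\frac{r}{R(t)}\Bigr\rangle\frac{dt}{t^4}=\frac{4\epsilon}{45r^2} .
\end{equation}
The mean inverse distance has no time asymmetry at order $t^3$, but its asymmetry integrated over all times measures the energy flux.

{\bf Integrals of motion in the intrinsic time}. We return to finite Reynolds number and drop self-similarity, isotropy and (\ref{H}). The flow is now stationary, with $0<\langle|u_l|\rangle_r<\infty$. Give each pair the clock
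\[
\theta(t)=\int_0^t a\,dt',\qquad a=|u_l|/R ,
\]
which is the total variation of $\ln R$. While the clock pauses, $u_l=0$ and $R$ is constant. Any function $F(R,u_l)$ therefore has a definite value $F_\theta$ at a given reading. Define
\[
J(r)=r^{d-1}\langle|u_l|\rangle_r,\qquad
\langle W\rangle_r^*=\frac{\langle|u_l(0)|\,W\rangle_r}{\langle|u_l|\rangle_r} .
\]
Up to a constant factor, $J$ is the rate at which pairs cross the distance $r$, and the starred average is over those crossings. With $a$ taken at $t=0$, we have $\I[aW]=\int J(r)\langle W\rangle_r^*\,dr/r$.

For nonnegative $F$ and $G$, we claim that
\begin{equation}\label{dual}
\I[a\,G_0F_\theta]=\I[a\,F_0G_{-\theta}] .
\end{equation}
This is the classical rule for an invariant measure under a time change \cite{Totoki}. We verify it by a mass-transport argument, cf.\ \cite{BLPS}.

Label the pairs by their positions $\vec x_1,\vec x_2$ at some time. By incompressibility, the measure $d\vec x_1d\vec x_2$ is the same whichever time is chosen. Let $z_\sigma$ be the space-time position of the first particle at the reading $\sigma$. Take a function $\chi(z)\ge0$ with unit integral and consider
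\[
S=\Bigl\langle\int d\vec x_1d\vec x_2\int d\sigma\,\chi(z_\sigma)\,G_\sigma F_{\sigma+\theta}\Bigr\rangle .
\]
Write $d\sigma=a\,dt$ and label the pairs at the time $t$. Homogeneity and stationarity give $S=\Omega\,\I[aG_0F_\theta]$, where $\Omega$ is the area of the unit sphere. Alternatively, insert $1=\int\chi(z_{\sigma+\theta}-z)\,dz$ and translate the flow by $z$, which leaves its statistics unchanged. The weight becomes $\int\chi(z_\sigma+z)\chi(z_{\sigma+\theta})\,dz=\chi(z_{\sigma+\theta})$. After a shift of $\sigma$ by $\theta$, the first evaluation gives $S=\Omega\,\I[aF_0G_{-\theta}]$, as claimed.

We have used that the clocks run from $-\infty$ to $\infty$. To see this, apply the same argument in ordinary time. It shows that $\I$ is an invariant measure for $\vec R$ together with the flow seen from the first particle. A pair whose clock stays finite in the future, or in the past, has bounded $R$ there. The pairs that remain in a given ball form a set of finite measure, invariant up to a null set. By Poincar\'e recurrence, almost all of them with $a(0)>0$ accumulate an infinite reading. The pairs with $a(0)=0$ have no weight in (\ref{dual}).

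Now put $Q_F(r,\theta)=J(r)\langle F_\theta\rangle_r^*$ and let $G$ be the indicator of $r_1<R<r_2$. Then (\ref{dual}) gives
\[
\int_{r_1}^{r_2}\![Q_F(r,\theta)-Q_F(r,0)]\frac{dr}{r}=\I[aF_0(G_{-\theta}-G_0)] ,
\]
which extends to signed $F$ by linearity. By the definition of the clock, $|\ln(R_{-\theta}/R_0)|\le|\theta|$. So $G_{-\theta}=G_0$ unless $\ln R_0$ lies within $|\theta|$ of $\ln r_1$ or $\ln r_2$. Taking the supremum over these two neighborhoods, we obtain
\begin{equation}\label{main2}
\Bigl|\overline{Q_F(r,\theta)}-\overline{Q_F(r,0)}\Bigr|\le\frac{4|\theta|\,\sup Q_{|F|}(r,0)}{\ln(r_2/r_1)} .
\end{equation}
The right side contains only the snapshot average $Q_{|F|}(r,0)=r^{d-1}\langle|u_lF|\rangle_r$.

For $F=1/J(R)$ that average is identically one. In every stationary homogeneous incompressible flow, the mean of $\langle J(r)/J(R_\theta)\rangle_r^*$ over $\ln r$ therefore differs from unity by at most $4|\theta|/\ln(r_2/r_1)$. In the inertial interval $J\propto R^{D}$, with $D=d-1+\xi_1$, where now $\langle|u_l|^n\rangle\propto R^{\xi_n}$. If the moment $\langle(r/R_\theta)^D\rangle_r^*$ becomes independent of $r$ as the interval widens, it must equal one. This is (\ref{law}). Such independence asks for scale invariance only in the intrinsic time, which is the kind expected to survive intermittency \cite{Mail,MT}. With Kolmogorov's $\xi_1=1/3$, the conserved powers are $R^{-4/3}$ in 2d and $R^{-7/3}$ in 3d.

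The velocity can be included as well. For any real $n\ge1$, the function
\begin{equation}\label{family}
F=|u_l|^{n-1}R^{\,1-d-\xi_n}
\end{equation}
has $Q_F(r,0)=\langle|u_l|^n\rangle_r/r^{\xi_n}$, which is constant in the inertial interval. It is thus an integral of motion in the same sense as (\ref{law}). In ordinary time, this choice of exponents cancels only the first derivative \cite{FF}.

Finally, take $F=u_l|u_l|R^{-d}$. Then $Q_F(r,0)=\langle u_l^3\rangle_r/r$ is given by the flux law, and the error in (\ref{main2}) vanishes with the widening of the interval provided $\langle|u_l|^3\rangle_r/r$ stays bounded. In the same sense again,
\begin{equation}\label{45}
\frac1r\Bigl\langle|u_l(0)|\,\bigl(u_l|u_l|\bigr)_\theta\Bigl(\frac{r}{R_\theta}\Bigr)^{d}\Bigr\rangle_r=-\frac{12\,\epsilon}{d(d+2)} .
\end{equation}
At $\theta=0$ and $d=3$ this is the $4/5$-law. Equation (\ref{45}) extends it to any finite intrinsic time, in the future or the past.

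Relation (\ref{dual}) also constrains the whole distribution. Let $P_\theta(R|r)$ be the distribution of $\ln R_\theta$ in the starred ensemble. Since $F(R)$ and $G(R)$ are arbitrary,
\begin{equation}\label{FR}
J(r)\,P_\theta(R|r)=J(R)\,P_{-\theta}(r|R)
\end{equation}
as measures in $(\ln r,\ln R)$. This is exact at all scales and all Reynolds numbers. Where $J\propto R^D$ and the distributions depend only on $x=\ln(R/r)$, it becomes
\[
P_\theta(x)=e^{Dx}P_{-\theta}(-x) .
\]
This is the inertial-interval counterpart, in any dimension, of the fluctuation relation found for linear 2d flows in \cite{FBDL}. Multiplying by $e^{-Dx}$ and integrating recovers (\ref{law}), with scale invariance needed only between $re^{-|\theta|}$ and $re^{|\theta|}$. The Jensen and Markov inequalities then give $\langle\ln(R_\theta/r)\rangle^*\ge0$ and bound the probability of $R_\theta<\lambda r$ by $\lambda^{D}$.

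The errors in (\ref{main}) and (\ref{main2}) decrease only logarithmically with the Reynolds number. The laws at a single initial distance rely on the scaling hypotheses stated above, and (\ref{2d})--(\ref{asym}) rely in addition on Kolmogorov similarity and the short-time expansions. None of these relations establishes Richardson's law. They do show that the conservation of $\langle R^{-d}\rangle$ has all-time counterparts in non-smooth flows, with exponents supplied by the velocity snapshot.

\end{document}
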